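# A Short Proof of $(3+\varepsilon)$-Approximate Correlation Clustering in Dynamic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation clustering asks for a partition of a graph that cuts few edges and encloses few non-edges. Cambus, Kuhn, Lindy, Pai, and Uitto [SODA'24, TheoretiCS'25] showed that their Truncated-Pivot algorithm finds a $(3+\varepsilon)$-approximate partition in one pass over a dynamic stream, using $\widetilde O(n)$ space and polynomial time.

We give a short proof of this theorem for the same algorithm. The cost of truncation is bounded by a linear recurrence for one number, the probability that a given node is still unclustered. This replaces the high-probability event, the edge orientation and the conditioning in the original proof. It also avoids the submartingale that Chakrabarty and Makarychev [NeurIPS'23] use for insertion-only streams. As a by-product, the space bound improves from $O(n\log^2 n/\varepsilon)$ to $O(n\log^2 n+n\log n/\varepsilon)$ words.

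## 1 Introduction

In *correlation clustering* [BBC04], the input is a graph $G=(V,E)$ on $n\ge2$ nodes. Adjacent nodes are regarded as similar, and all other pairs as dissimilar. A *disagreement* of a partition of $V$ is an edge between two clusters or a non-edge inside a cluster. The *cost* of the partition is its number of disagreements, and $\mathrm{OPT}$ is the minimum cost.

When $G$ is too large to store, one would like to cluster it while reading its edges only once. This paper gives a simpler proof of the following result of Cambus, Kuhn, Lindy, Pai, and Uitto [CKLPU25].

**Theorem (Main Theorem, informal version).** *A $(3+\varepsilon)$-approximate correlation clustering can be computed in polynomial time from one pass over a dynamic stream, using $\widetilde O(n)$ space. The guarantee can be obtained in expectation and with high probability.*

The precise statements are Theorems 2.1, 2.4 and 2.5. As in [CKLPU25], the bound in expectation has an additive error of $1/\mathrm{poly}(n)$ when $\mathrm{OPT}=0$.

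**State of the Art in Semi-Streaming.** The first single-pass constant-factor approximations running in polynomial time had large constants [CLM+21, AW22]. Behnezhad, Charikar, Ma, and Tan obtained ratio $3+\varepsilon$ in $O(1/\varepsilon)$ passes [BCMT22] and ratio $5$ in one pass [BCMT23]. Ratio $3+\varepsilon$ in one pass is due to [CKLPU25]. Chakrabarty and Makarychev [CM23] achieved it with $O(n/\varepsilon)$ words in insertion-only streams.

Better ratios are now known by heavier methods. Local search gives a ratio below $2$ in insertion-only streams [CLP+24]. Spectral sparsification and convex programming nearly match the best offline ratio in dynamic streams [AKP25]. We use none of these results.

### 1.1 Related Work on the PIVOT Algorithm

The PIVOT algorithm of Ailon, Charikar, and Newman [ACN08] scans the nodes in random order. Each node that is unclustered at its turn becomes a *pivot* and forms a cluster with its unclustered neighbors. The expected cost is at most $3\,\mathrm{OPT}$. Streaming variants save space by giving up on some nodes and making them singletons. The difficulty is to show that these singletons are cheap.

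**Prior Analyses of the Singletons.** The proof in [CKLPU25] starts from a tail bound on the number of remaining lower-degree neighbors of a node, and takes a union bound over all nodes. It then divides the edges at singletons into good and bad ones and counts the bad ones through an orientation by degree. Finally, it converts the resulting conditional expectations into unconditional ones.

The simplest earlier analysis we know is that of [CM23]. It concerns a different algorithm, stated for insertion-only streams, in which each node stores its first few neighbors in the random order. It introduces a potential built from a counter, the remaining degree and the number of cut edges of a node, and proves that this potential is a submartingale.

**What Is Borrowed.** The algorithm, its sequential description and its implementation by sparse recovery come from [CKLPU25]. Both earlier proofs charge the singletons to edges that were cut before. We follow [CM23] in doing so node by node and in expectation. Lemma 3.3 is the triangle argument of [ACN08], in the step-by-step form used in [vZW09, CMSY15, CM23].

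The observation that a node with many unclustered neighbors is soon clustered is standard; see [ACG+15]. García-Soriano, Kutzkov, Bonchi, and Tsourakakis [GKBT20] use it to bound the expected number of edges left when PIVOT stops early, which gives an additive error. Our contribution is the proof of Lemma 3.4, which obtains a multiplicative error from this observation by linearity of expectation.

### 1.2 A High Level Overview of the Proof

Truncated-Pivot is PIVOT with deadlines. A node $u$ of degree $d$ becomes a singleton if it is still unclustered after about $kn/d$ iterations, where $k$ is a parameter. Let $\ell$ be the expected number of edges that this newly cuts. Let $y$ be the expected number of neighbors clustered before $u$, and let $p_i$ be the probability that $u$ is unclustered in iteration $i$.

Each unclustered neighbor captures $u$ with probability at least $1/n$ per iteration. There are two immediate lower bounds on the number of such neighbors, and they give

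$$p_i-p_{i+1}\ \ge\ \frac{\max\{\,dp_i-y,\ \ell\,\}}{n}.$$

By the first term, $p_i$ falls to about $y/d$ within a third of the available time. By the second, it falls by a further $k\ell/(3d)$ in the next third. A probability cannot be negative, so $\ell$ is at most about $3y/k$.

The values $y$ of all nodes add up to at most the expected cost of the algorithm. Hence the deadlines cause only about a $3/k$ fraction of that cost, and the rest is at most $3\,\mathrm{OPT}$.

### 1.3 The Semi-Streaming Model

The node set is $V=\{1,\dots,n\}$. A *dynamic stream* starts from the empty graph, inserts absent edges, deletes present ones, and ends at $G$. The graph $G$ is fixed in advance, but the order of the updates may depend on the algorithm's random choices. Space is counted in words of $O(\log n)$ bits. We write $N(u)$ for the set of neighbors of $u$ in $G$, excluding $u$, and $\deg(u)=|N(u)|$. Logarithms are natural.

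**Organization of the Paper.** Section 2 states the algorithm and its guarantee and derives the streaming results. Section 3 proves the guarantee.

## 2 The Truncated-Pivot Algorithm

> **Algorithm 1: Truncated-Pivot with parameter $k$** [CKLPU25]
>
> 1. Give the nodes ranks $\pi_u\in\{1,\dots,n\}$ according to a uniformly random permutation.
> 2. Give each node the deadline $\tau_u=kn/\deg(u)$, with $\tau_u=\infty$ if $u$ is isolated. Call $u$ *interesting* if $\pi_u<\tau_u$.
> 3. Scan the interesting nodes by increasing rank. Make a node a pivot, with a new cluster, if no earlier pivot is adjacent to it.
> 4. Assign each non-pivot $u$ to its adjacent pivot of smallest rank, provided that such a pivot exists and has rank below $\tau_u$. Otherwise make $u$ a singleton.

The algorithm of [CKLPU25] is the case $k=(c/\varepsilon)\log n$, for a sufficiently large constant $c$. We write $\mathrm{ALG}$ for the cost of the output.

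**Theorem 2.1 (Main Theorem, formal version).** *Let $\varepsilon\in(0,1/4)$ and $k\ge\max\{9\log n,\ 3+12/\varepsilon\}$. In particular, one may take $k=(c/\varepsilon)\log n$ for any $c\ge20$. If $\mathrm{OPT}\ge1$, then*

$$\mathbb E[\mathrm{ALG}]\le(3+\varepsilon)\,\mathrm{OPT}.$$

*If $\mathrm{OPT}=0$, then $\mathbb E[\mathrm{ALG}]\le n^2e^{-k/3}\le1/n$.*

**Remark 2.2.** The separate bound for $\mathrm{OPT}=0$ also appears in the last remark of [CKLPU25], and no analysis of this algorithm can avoid it. Take a clique on $n/2$ nodes and $n/2$ isolated nodes, with $n\ge6k$. With positive probability the isolated nodes receive the first $n/2$ ranks. No clique node is then interesting, and the clique is split into singletons.

### 2.1 Implementation in Dynamic Streams

Steps 3 and 4 only inspect edges that have an interesting endpoint. An interesting node satisfies $\deg(u)<kn/\pi_u$, and the right-hand side is known before the stream begins. Its neighbors can therefore be recovered by the classical power-sum method; see [EG11]. Fix a prime $q$ with $n<q\le2n$.

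**Lemma 2.3.** *A set $W\subseteq V$ can be recovered from its size $d$ and the sums $S_j=\sum_{w\in W}w^j \bmod q$ for $1\le j\le d$. This takes polynomial time and $O(d+1)$ words.*

*Proof.* Let $e_0=1,e_1,\dots,e_d$ be the elementary symmetric polynomials in the elements of $W$, over $\mathbb F_q$. Since $d<q$, Newton's identities $je_j=\sum_{t=1}^j(-1)^{t-1}e_{j-t}S_t$ determine them one after another. This gives the polynomial $\prod_{w\in W}(x-w)=\sum_j(-1)^je_jx^{d-j}$. We find its roots by trying $x=1,\dots,n$. ∎

**Theorem 2.4.** *Algorithm 1 can be run in one pass over a dynamic stream, in polynomial time and $O(kn\log n)$ words. Hence $O(n\log^2n+n\log n/\varepsilon)$ words suffice for the guarantee of Theorem 2.1.*

*Proof.* Draw and store $\pi$. For each node $u$, maintain its degree and the first $s_u=\min\{n,\lfloor kn/\pi_u\rfloor\}$ power sums of its neighborhood modulo $q$. An update adds or subtracts one term in each sum at its two endpoints. The space is $O(n+\sum_us_u)$ words, and

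$$\sum_u s_u\le\sum_{i=1}^n\frac{kn}{i}=O(kn\log n).$$

The final counters depend only on $G$ and $\pi$. The degrees identify the interesting nodes, and each of these has $\deg(u)\le s_u$. Lemma 2.3 recovers their neighborhoods within the same space bound, and we then run steps 3 and 4. For the last claim, take the smallest $k$ allowed by Theorem 2.1. ∎

For high probability, we run independent copies and keep the best. We compare them as in [ACG+15], using the sketch of Alon, Matias, and Szegedy [AMS99].

That sketch applies to integer vectors $z$ whose dimension and entries are polynomially bounded in $n$. For $\delta,\eta\in(0,1/2)$, it is a random linear map $\Phi$ such that $\Phi$ and $\Phi z$ can be stored in $O(\delta^{-2}\log(1/\eta))$ words. For each fixed $z$, it yields from $\Phi z$ an estimate in $(1\pm\delta)\|z\|_2^2$ with probability at least $1-\eta$. All operations take polynomial time.

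**Theorem 2.5.** *Let $\varepsilon\in(0,1/4)$ and let $a\ge1$ be a constant. In polynomial time and one pass over a dynamic stream, one can find a clustering of cost at most $(3+\varepsilon)\mathrm{OPT}$ with probability at least $1-n^{-a}$. The space is $O(\varepsilon^{-1}n\log^2n\,(\log n+1/\varepsilon))$ words, which is $O(n\log^3n)$ for fixed $\varepsilon$.*

*Proof.* Let $\delta=\varepsilon/20$, and run $r$ independent copies of the algorithm of Theorem 2.4 with accuracy $\delta$. By Markov's inequality, a copy costs more than $(1+\delta)(3+\delta)\mathrm{OPT}$ with probability at most $1/(1+\delta)$. This also holds if $\mathrm{OPT}=0$, where the probability is at most $1/n$. So for some $r=O(\delta^{-1}\log n)$, the probability that all copies exceed this bound is at most $n^{-a}/2$.

The cost of a clustering $\mathcal C$ is $\|x_G-x_{\mathcal C}\|_2^2$, where $x_G$ is the indicator vector of the edges and $x_{\mathcal C}$ that of the pairs sharing a cluster. Maintain $\Phi x_G$ during the stream, with independent randomness and $\eta=n^{-a}/(2r)$. Afterwards, estimate the cost of each candidate from $\Phi x_G-\Phi x_{\mathcal C}$ and return the one with the smallest estimate. With probability at least $1-n^{-a}$, its cost is at most

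$$\frac{(1+\delta)^2(3+\delta)}{1-\delta}\,\mathrm{OPT}\le(3+\varepsilon)\,\mathrm{OPT}.$$

If $\varepsilon\ge1/n$, the $r$ copies dominate the space. Otherwise the stated bound allows us to store $G$ and compute the costs exactly. ∎

## 3 Approximation Analysis of Truncated-Pivot

Theorem 2.1 follows from a bound that holds for every choice of $k\ge6$.

**Theorem 3.1.** *For $k\ge6$, Algorithm 1 satisfies*

$$\mathbb E[\mathrm{ALG}]\le3\,\mathrm{OPT}+\frac{9\,\mathrm{OPT}+3n^2e^{-k/3}}{k-3}.$$

**A Sequential Process.** Let $v_i$ be the node of rank $i$. We reveal these nodes one at a time, and call a node *active* until it is placed in a cluster.

> **Algorithm 2: Sequential Truncated-Pivot**
>
> For $i=1,\dots,n$, perform two steps.
>
> (a) All active nodes $u$ with $\tau_u\le i$ *expire*, that is, become singletons. Let $A_i$ be the set of nodes that remain active.
>
> (b) If $v_i\in A_i$, make it a pivot and form the cluster $\{v_i\}\cup(N(v_i)\cap A_i)$.

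The set $A_i$ is determined by $v_1,\dots,v_{i-1}$ and contains none of them. This gives the only fact about the random order that we need:

$$\Pr[v_i=v\mid v_1,\dots,v_{i-1}]=\frac1{n-i+1}\ge\frac1n\qquad\text{for every }v\in A_i.\tag{1}$$

### 3.1 Equivalence of the Two Algorithms

**Lemma 3.2.** *For every $\pi$, Algorithms 1 and 2 return the same clustering.*

*Proof.* In Algorithm 2, we have $u\in A_i$ exactly when $i<\tau_u$ and $N(u)\cup\{u\}$ contains no pivot of rank below $i$. Taking $i=\pi_u$ shows that $u$ is a pivot exactly when it is interesting and has no earlier adjacent pivot. This is step 3. Taking $i=\pi_v$ shows that a non-pivot $u$ joins an adjacent pivot $v$ exactly when $v$ is its first adjacent pivot and $\pi_v<\tau_u$. All other nodes expire. This is step 4. ∎

### 3.2 Analyzing the Pivot Clusters

Let $M_i$ be the set of disagreements of the output that have both endpoints in $A_i$ and at least one endpoint in the cluster formed in step (b) of iteration $i$. If no cluster is formed, let $M_i=\emptyset$. These sets are disjoint. Put $P=\sum_i|M_i|$.

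**Lemma 3.3.** $\mathbb E[P]\le3\,\mathrm{OPT}$.

*Proof.* Let $F$ be the set of disagreements of an optimal clustering. A *bad triangle* is a set of three nodes spanning exactly two edges. No clustering agrees with all three of its pairs, so at least one of them is in $F$.

Fix $v_1,\dots,v_{i-1}$, and let $T$ be the set of bad triangles inside $A_i$. Suppose that $v_i\in A_i$. No pair containing $v_i$ is in $M_i$. A pair $\{u,w\}\subseteq A_i\setminus\{v_i\}$ is in $M_i$ exactly when it is a non-edge with both ends in $N(v_i)$, or an edge with exactly one end in $N(v_i)$. Equivalently, $\{u,w,v_i\}\in T$.

Thus, as $v_i$ ranges over $A_i$, every triangle of $T$ contributes each of its three pairs once. Taking expectations over $v_i$ and using (1),

$$\mathbb E|M_i|=\frac{3|T|}{n-i+1}\le3\,\mathbb E|M_i\cap F|.$$

Now average over $v_1,\dots,v_{i-1}$ and sum over $i$. Since the sets $M_i$ are disjoint, $\mathbb E[P]\le3|F|$. ∎

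### 3.3 Analyzing the Singleton Clusters

For each node $u$ we define two random variables.

- $L_u$ is the number of neighbors of $u$ that are active just before the step in which $u$ expires. It is $0$ if $u$ never expires.
- $Y_u$ is the number of neighbors of $u$ that become inactive in a strictly earlier step than $u$. Here (a) and (b) count as separate steps.

For every permutation,

$$\mathrm{ALG}\le P+\sum_uL_u\qquad\text{and}\qquad\sum_uY_u\le\mathrm{ALG}.\tag{2}$$

For the first inequality, take a disagreement and the first step that deactivates one of its endpoints. If this is a step (b), the pair is counted by $P$. Otherwise an endpoint $u$ expires, so the pair is an edge counted by $L_u$. For the second inequality, an edge whose endpoints become inactive in different steps is a disagreement, and only its later endpoint counts it.

**Lemma 3.4.** *If $k\ge6$, then every node $u$ satisfies*

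$$\mathbb E[L_u]\le\frac3k\Big(\mathbb E[Y_u]+\deg(u)\,e^{-k/3}\Big).$$

*Proof.* We may assume $\tau_u\le n$, since otherwise $L_u=0$. Write

$$d=\deg(u),\qquad \ell=\mathbb E[L_u],\qquad y=\mathbb E[Y_u],\qquad p_i=\Pr[u\in A_i].$$

Let $h=\lceil\tau_u/3\rceil$. Then $hd/n\ge k/3$. Also $2h<\tau_u$, because $\tau_u\ge k\ge6$.

For $1\le i\le2h$, let $X_i=|N(u)\cap A_i|$ if $u\in A_i$, and $X_i=0$ otherwise. If $u$ is active and $v_i$ is one of its active neighbors, then $u$ joins the cluster of $v_i$. So (1) gives

$$p_i-p_{i+1}\ge\mathbb E[X_i]/n.$$

We bound $X_i$ from below in two ways.

- If $u\in A_i$, then every neighbor outside $A_i$ is counted by $Y_u$. Hence $X_i\ge d\cdot\mathbf 1[u\in A_i]-Y_u$.
- If $u$ expires, it does so after iteration $i$, since $i<\tau_u$. Then $u$ and all neighbors counted by $L_u$ lie in $A_i$. Hence $X_i\ge L_u$.

Taking expectations, we obtain

$$p_i-p_{i+1}\ge\frac{\max\{\,dp_i-y,\ \ell\,\}}n\qquad(1\le i\le2h).\tag{3}$$

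The first term in (3) gives $dp_{i+1}-y\le(1-d/n)(dp_i-y)$. Applying this for $i=1,\dots,h$ yields

$$dp_{h+1}-y\le(1-d/n)^h\,d\le d\,e^{-k/3}.$$

The second term, summed over $i=h+1,\dots,2h$, gives $h\ell/n\le p_{h+1}$. Therefore

$$\frac k3\,\ell\ \le\ \frac{hd}n\,\ell\ \le\ dp_{h+1}\ \le\ y+d\,e^{-k/3}.\qquad∎$$

*Proof of Theorem 3.1.* By Lemma 3.2 it suffices to analyze Algorithm 2. Sum Lemma 3.4 over all nodes, and apply (2), Lemma 3.3 and $\sum_u\deg(u)\le n^2$. This gives

$$\mathbb E[\mathrm{ALG}]\le3\,\mathrm{OPT}+\frac3k\Big(\mathbb E[\mathrm{ALG}]+n^2e^{-k/3}\Big).$$

Solving for $\mathbb E[\mathrm{ALG}]$ proves the theorem. ∎

*Proof of Theorem 2.1.* The hypothesis gives $k\ge6$ and $n^2e^{-k/3}\le1/n$. If $\mathrm{OPT}\ge1$, the fraction in Theorem 3.1 is at most $12\,\mathrm{OPT}/(k-3)\le\varepsilon\,\mathrm{OPT}$. If $\mathrm{OPT}=0$, it is at most $n^2e^{-k/3}$. ∎

**Remark 3.5.** For the original choice $k=(c/\varepsilon)\log n$ and $\mathrm{OPT}\ge1$, Theorem 3.1 shows that the ratio is in fact $3+O(\varepsilon/\log n)$.

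## References

[ACG+15] K. J. Ahn, G. Cormode, S. Guha, A. McGregor, and A. Wirth. Correlation clustering in data streams. ICML 2015. arXiv:1812.02023.

[ACN08] N. Ailon, M. Charikar, and A. Newman. Aggregating inconsistent information: Ranking and clustering. *J. ACM* 55(5), 2008.

[AKP25] S. Assadi, S. Khanna, and A. Putterman. Correlation clustering and (de)sparsification: Graph sketches can match classical algorithms. STOC 2025. arXiv:2504.04258.

[AMS99] N. Alon, Y. Matias, and M. Szegedy. The space complexity of approximating the frequency moments. *J. Comput. Syst. Sci.* 58(1), 1999.

[AW22] S. Assadi and C. Wang. Sublinear time and space algorithms for correlation clustering via sparse-dense decompositions. ITCS 2022.

[BBC04] N. Bansal, A. Blum, and S. Chawla. Correlation clustering. *Machine Learning* 56, 2004.

[BCMT22] S. Behnezhad, M. Charikar, W. Ma, and L.-Y. Tan. Almost 3-approximate correlation clustering in constant rounds. FOCS 2022. arXiv:2205.03710.

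[BCMT23] S. Behnezhad, M. Charikar, W. Ma, and L.-Y. Tan. Single-pass streaming algorithms for correlation clustering. SODA 2023.

[CKLPU25] M. Cambus, F. Kuhn, E. Lindy, S. Pai, and J. Uitto. A $(3+\varepsilon)$-approximate correlation clustering algorithm in dynamic streams. *TheoretiCS*, Article 6, 2025. Preliminary version in SODA 2024. arXiv:2205.07593.

[CLM+21] V. Cohen-Addad, S. Lattanzi, S. Mitrović, A. Norouzi-Fard, N. Parotsidis, and J. Tarnawski. Correlation clustering in constant many parallel rounds. ICML 2021.

[CLP+24] V. Cohen-Addad, D. R. Lolck, M. Pilipczuk, M. Thorup, S. Yan, and H. Zhang. Combinatorial correlation clustering. STOC 2024. arXiv:2404.05433.

[CM23] S. Chakrabarty and K. Makarychev. Single-pass Pivot algorithm for correlation clustering. Keep it simple! NeurIPS 2023. arXiv:2305.13560.

[CMSY15] S. Chawla, K. Makarychev, T. Schramm, and G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. STOC 2015.

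[EG11] D. Eppstein and M. T. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. *IEEE Trans. Knowl. Data Eng.* 23(2), 2011. arXiv:0704.3313.

[GKBT20] D. García-Soriano, K. Kutzkov, F. Bonchi, and C. Tsourakakis. Query-efficient correlation clustering. WWW 2020. arXiv:2002.11557.

[vZW09] A. van Zuylen and D. P. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. *Math. Oper. Res.* 34(3), 2009.
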